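\documentclass[prd,nofootinbib,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\gev}{\ensuremath{\,\mathrm{GeV}}}
\newcommand{\mev}{\ensuremath{\,\mathrm{MeV}}}
\newcommand{\mub}{\ensuremath{\,\mu\mathrm{b}}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\BR}{\mathcal{B}}

\begin{document}

\title{Photoproduction of leptophobic bosons: line shape and sensitivity above 0.9\,GeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the signal that a gauge boson $B$ coupled to baryon number leaves in the hadronic mass spectra of $\gamma p\to pX$.
Interference with the QCD amplitude enters at the same order in $\alpha_B$ as the resonant rate, and we obtain the complete line shape at this order.
Using vector meson dominance and Regge phases, we show that the $\omega$ and $\phi$ contributions to $B$ production add between the two meson masses.
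This removes the possible cancellation that limited the earlier {\sc GlueX} projection to $m_B<0.9\gev$, and raises the smallest allowed signal at $0.94\gev$ by more than a factor of ten.
For stated background assumptions, {\sc GlueX} is sensitive to $\alpha_B\approx10^{-5}$ at $0.90$--$0.97\gev$, and to $(2\text{--}7)\times10^{-6}$ on either side of the $\phi$.
For $m_B\gtrsim1.5\gev$ we obtain the production rate from QCD factorization, where the gluon distributions drop out.
\end{abstract}

\maketitle

\section{Introduction}

If dark matter feels a force of its own, the carrier of that force could be light and still have escaped detection, especially if it couples to quarks and not to leptons.
The standard example is the gauge boson $B$ of a broken $U(1)_B$ symmetry~\cite{Nelson,Tulin}, with coupling $\alpha_B=g_B^2/4\pi$.

The direct limits near $1\gev$ are weak.
Hadronic $\Upsilon$ decays give $\alpha_B<0.014$~\cite{Aranda,Tulin}.
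Light-meson decays probe only masses below that of the $\eta'$~\cite{Tulin,Escribano}, and recast dilepton searches depend on the kinetic mixing with the photon~\cite{Ilten}.
Much stronger bounds follow from the anomaly of the baryon current~\cite{Dobrescu,Dror,Ilten}, but they rest on assumptions about the heavy fermions that cancel it.

Fanelli and Williams~\cite{FW} proposed searching for $\gamma p\to pB$ at {\sc GlueX}, and projected a sensitivity of $\alpha_B=\mathcal{O}(10^{-5})$.
They took the signal to be a cross section times a branching fraction.
They stopped at $m_B=0.9\gev$ because the $\omega$ and $\phi$ contributions, whose relative phase they left free, might cancel at higher masses.
The $B$ decay widths have since been determined from $e^+e^-$ data~\cite{Ilten,Foguel}, and dark-photon photoproduction has been studied in the dipole model~\cite{Dipole}.
The closest later work is that of Balkin {\em et al.}~\cite{Balkin}, who build the production amplitude from fitted Regge amplitudes for the $\rho$, $\omega$ and $\phi$.
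This fixes the phases within their model, and they keep only these three mesons above $1\gev$.
To our knowledge, no study has included the interference of a photoproduced $B$ with the hadronic background, or obtained a {\sc GlueX} sensitivity above $0.9\gev$.

In this article we do both.
We first derive the complete $\mathcal{O}(\alpha_B)$ signal at any mass, with no hadronic model.
We then bound the $\omega$--$\phi$ phase without fitting any Regge coupling, which extends the projection to $1.045\gev$ with a sensitivity as good as $\alpha_B\approx2\times10^{-6}$.
Finally, we derive the production rate for $m_B\gtrsim1.5\gev$ from QCD factorization.
All sensitivities are analytic projections with assumed backgrounds, not exclusions.
We do not obtain a reliable rate between about $1.05$ and $1.5\gev$.

\section{Baryonic Force Model}

We neglect kinetic mixing and take
\begin{equation}
\mathcal{L}_{\rm int}=g_BB_\mu J^\mu,\qquad J^\mu=\tfrac13\sum_q\bar q\gamma^\mu q .
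\end{equation}
Three properties of this interaction are used below:
\begin{itemize}
\item $J$ is a flavor singlet, whereas the electromagnetic current of the light quarks is a pure octet, because $Q={\rm diag}(2,-1,-1)/3$ is traceless;
\item in terms of the $\omega$-like and $\phi$-like parts of the electromagnetic current, $J=2J_{\rm em}^\omega-J_{\rm em}^\phi$;
\item the $B$ is far narrower than the detector resolution.
\end{itemize}

We write the partial widths as $\Gamma_X=\alpha_Bm_BR_X/3$, and define
\begin{equation}
\BW_V=\frac{m_V^2}{D_V},\qquad D_V=m_V^2-m^2-im\Gamma_V(m).
\end{equation}
For $0.9<m_B<1.05\gev$, vector meson dominance (VMD) gives~\cite{Tulin,Ilten}
\begin{align}
R_{K\bar K}&\approx\frac{\beta_K^3}{36}\,|\BW_\phi-\BW_\omega|^2,\label{eq:RK}\\
R_{3\pi}&\approx\big|2\sqrt{R_\omega}-0.0116\,\BW_\phi\big|^2 .\label{eq:R3}
\end{align}
Equation~\eqref{eq:RK} holds for each charge mode, with $\beta_K$ the kaon velocity.
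In Eq.~\eqref{eq:R3}, $R_\omega\approx0.09$ is the nearly constant $\omega$-like part of $\sigma(e^+e^-\to3\pi)/\sigma(e^+e^-\to\mu^+\mu^-)$~\cite{SND,Ilten}.
The other coefficient is $3\Gamma_\phi\sqrt{\BR_{\phi\to ee}\BR_{\phi\to3\pi}}/(\alpha m_\phi)$~\cite{PDG}, and its sign is opposite to the one observed in $e^+e^-\to3\pi$.
We multiply all branching fractions $\BR_X$ by $0.9$ to allow for radiative and isospin-violating decays.

\section{Photoproduction}

\subsection{Line shape}

Consider $\gamma p\to pX$, where $X$ is a hadronic final state of mass $m$.
Let $A_X$ be the Standard Model amplitude.
Let $g_BP_\lambda$ and $g_BF_{X\lambda}$ be the production and decay amplitudes of a $B$ with helicity $\lambda$.
Near the $B$ pole the full amplitude is
\begin{equation}
M_X=A_X+\frac{g_B^2\sum_\lambda F_{X\lambda}P_\lambda}{\mathcal D},
\label{eq:M}
\end{equation}
with $\mathcal D=m_B^2-m^2-im_B\Gamma_B$.

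We need two inner products.
The first runs over the decay phase space, $\langle f,h\rangle_X=\frac12\int d\Phi_X\,f^*h$.
By rotational invariance,
\begin{equation}
g_B^2\langle F_{X\lambda},F_{X\lambda'}\rangle_X=m_B\Gamma_X\,\delta_{\lambda\lambda'} .
\label{eq:orth}
\end{equation}
The second runs over the production variables,
\begin{equation}
(u|v)=g_B^2\,\mathcal K\sum_\lambda u_\lambda^*v_\lambda,\qquad \|u\|^2=(u|u).
\end{equation}
Here $\mathcal K$ contains the flux factor, the photon and proton spin sums, and the integral over $t$.
With these definitions,
\begin{equation}
\sigma_B\equiv\sigma(\gamma p\to pB)=\|P\|^2,\quad
\frac{d\sigma_X}{dm^2}=\frac{\mathcal K}{\pi}\langle M_X,M_X\rangle_X .
\end{equation}
The background enters only through its projection onto the $B$ decay amplitude,
\begin{equation}
a_{X\lambda}=\langle F_{X\lambda},A_X\rangle_X .
\end{equation}

Squaring Eq.~\eqref{eq:M} and using Eq.~\eqref{eq:orth}, the $B$ changes the spectrum by
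\begin{equation}
\delta\frac{d\sigma_X}{dm^2}=\frac{m_B\Gamma_X\,\sigma_B}{\pi|\mathcal D|^2}+\frac2\pi\RE\frac{(a_X|P)}{\mathcal D}.
\end{equation}
Since $m_B\Gamma_B/|\mathcal D|^2=\IM(1/\mathcal D)$ and $\RE z=\IM(iz)$, this equals $\pi^{-1}\IM(Z_X/\mathcal D)$, where
\begin{equation}
Z_X=\BR_X\,\sigma_B+2i\,(a_X|P).
\label{eq:Z}
\end{equation}
For a narrow $B$ we obtain
\begin{equation}
\delta\frac{d\sigma_X}{dm}=\RE Z_X\;\delta(m-m_B)+\frac{\IM Z_X}{\pi(m_B-m)} ,
\label{eq:shape}
\end{equation}
with the second term a principal value.
The signal is therefore described by one complex cross section, $Z_X$.

Reference~\cite{FW} keeps only the first term of Eq.~\eqref{eq:Z}.
Both terms are $\mathcal O(\alpha_B)$, so the second does not become negligible at weak coupling.
The mechanism is that of Fano~\cite{Fano}, and it is familiar from Higgs physics~\cite{Dixon,Djouadi}.

Three consequences of Eq.~\eqref{eq:Z} let us control the interference without knowing $A_X$ in detail.
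First, let $\psi_X$ be the phase of $(a_X|P)$.
Multiplying Eq.~\eqref{eq:Z} by $e^{-i\psi_X}$ and taking the real part removes the second term, so
\begin{equation}
|Z_X|\ge\BR_X\,\sigma_B\,|\cos\psi_X| ,
\label{eq:cos}
\end{equation}
however large the interference is.

Second, the $F_{X\lambda}$ are orthogonal, so Bessel's inequality bounds $a_X$ by the measured background:
\begin{equation}
\|a_X\|^2\le\frac\pi2\,\Gamma_X\,\frac{d\sigma_X}{dm}.
\label{eq:bessel}
\end{equation}

Third, define $a=\sum_Xa_X$ and $d=P-ia$.
By unitarity, $a$ is the absorptive part of $P$ in the variable $m^2$, and $d$ is the dispersive part.
Summing Eq.~\eqref{eq:Z} over $X$ gives
\begin{equation}
Z=(d-ia|d+ia)=\|d\|^2-\|a\|^2+2i\,\RE(a|d).
\label{eq:sum}
\end{equation}
Dispersive production thus makes a peak, and absorptive production makes a dip.

As a check, suppose that one meson $V$ mediates all the amplitudes.
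Then $P\propto1/D_V$, $a=Pm\Gamma_V/D_V^*$, and
\begin{equation}
Z_X=\BR_X\sigma_B\,e^{2i\delta_V},\qquad \delta_V=\arg(1/D_V).
\label{eq:pole}
\end{equation}
This reproduces the yield of Ref.~\cite{FW} far from the pole, and reverses its sign on the pole.

The correction is larger still in the $\pi^+\pi^-$ mode, which Ref.~\cite{FW} uses near $m_\omega$.
The background there is the $\rho$, which nearly saturates Eq.~\eqref{eq:bessel}.
At $m_B=m_\omega$ we have $\Gamma_B/\sigma_B=\Gamma_\omega/\sigma_\omega$ and $d\sigma/dm\approx2\sigma_\rho/\pi\Gamma_\rho$.
For $\sigma_\rho\approx13.5\mub$ and $\sigma_\omega\approx2\mub$~\cite{Ballam}, the ratio of the second term of Eq.~\eqref{eq:Z} to the first has magnitude
\begin{equation}
2\sqrt{\frac{\sigma_\rho\Gamma_\omega}{\sigma_\omega\Gamma_\rho\BR_{\omega\to\pi\pi}}}\approx10 .
\end{equation}

\subsection{The $\omega$--$\phi$ phase}

In VMD the incoming photon couples to $V$ with strength ${\rm Tr}[T_VQ]$, and the $B$ with strength ${\rm Tr}[T_V]$.
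The generators are $T_\omega={\rm diag}(1,1,0)/2$ and $T_\phi={\rm diag}(0,0,1)/\sqrt2$, so
\begin{equation}
{\rm Tr}[T_\omega]{\rm Tr}[T_\omega Q]=\tfrac16,\qquad
{\rm Tr}[T_\phi]{\rm Tr}[T_\phi Q]=-\tfrac16 .
\end{equation}
These products do not depend on the sign conventions for the meson fields.
Each multiplies an elastic $Vp$ amplitude, whose forward imaginary part is positive by the optical theorem.

Let $u_V$ be the natural-parity $\gamma p\to pV$ amplitude, normalized to $\|u_V\|=1$ and with the sign of the photon coupling removed.
We use the normalization and inputs of Ref.~\cite{FW}, for which the natural-parity cross sections are $1.8\mub$ for the $\omega$ and $0.45\mub$ for the $\phi$.
The natural-parity part of $P$ is then
\begin{equation}
P_{\rm nat}=\sqrt{\sigma_0}\left[\BW_\omega\,u_\omega-\frac{\BW_\phi}{\sqrt8}\,u_\phi+C\right],
\label{eq:P}
\end{equation}
where $\sigma_0=(4\alpha_B/27)\times1.8\mub=0.267\,\alpha_B\mub$.
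The remainder $C$, absent in Ref.~\cite{FW}, stands for everything other than the two poles.
Unnatural-parity exchange can only increase $\|P\|^2$ and $\|d\|^2$, and we omit it.

Several widths away from either pole, the two pole terms give
\begin{equation}
S=\sigma_0\left[x^2+y^2+2xy\,\RE O\right]
\label{eq:S}
\end{equation}
for both $\|P\|^2$ and $\|d\|^2$, where
\begin{equation}
x=\frac{m_\omega^2}{m^2-m_\omega^2},\quad y=\frac{m_\phi^2/\sqrt8}{m_\phi^2-m^2},\quad O=(u_\phi|u_\omega).
\end{equation}
Both $x$ and $y$ are positive for $m_\omega<m<m_\phi$, so a cancellation in this interval would require $\RE O<0$.

Regge phases exclude this.
Only $C$-even exchanges contribute, and a trajectory $\alpha(t)$ has the phase of $-e^{-i\pi\alpha(t)/2}$.
We make three standard assumptions.
\begin{itemize}
\item The $\phi$ is produced by pomeron exchange with helicity conservation, as the {\sc GlueX} data indicate~\cite{GlueXphi}.
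\item The $\omega$ also receives $f_2$ and $a_2$ exchange, with helicity-conserving residues of the same sign as that of the pomeron. At $t=0$ this is required by the falling total cross sections and by $\sigma_{\gamma p}>\sigma_{\gamma n}$~\cite{Bauer}.
\item The residues do not change sign within the diffraction peak.
\end{itemize}
A sum with positive weights lies between its two extreme phases.
With $\alpha_{\mathbb P}=1.08+0.2t$ and $\alpha_R=0.5+0.9t$ ($t$ in GeV$^2$)~\cite{Mathieu}, the phase difference between $u_\omega$ and $u_\phi$ therefore obeys
\begin{equation}
0\le\Delta(t)\le\frac\pi2(\alpha_{\mathbb P}-\alpha_R)=0.91+1.10\,|t| ,
\label{eq:wedge}
\end{equation}
whatever the sizes of the residues.

The measured slopes of $d\sigma/dt$ are $k_\omega\approx7.5\gev^{-2}$ and $k_\phi\approx4.6\gev^{-2}$~\cite{Ballam}.
For a linear phase $\Delta=\Delta_0+\Delta_1|t|$, the overlap is
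\begin{equation}
O=\frac{\sqrt{k_\omega k_\phi}\;e^{i\Delta_0}}{\tfrac12(k_\omega+k_\phi)-i\Delta_1}.
\end{equation}
The two ends of Eq.~\eqref{eq:wedge} give $\RE O=0.97$ and $0.44$.
These bracket every allowed $\Delta(t)$, since $\cos\Delta$ decreases monotonically and the region $|t|>2\gev^2$ is negligible.
Equal pomeron and reggeon moduli put $\Delta$ at the midpoint and give $0.83$.
If up to $15\%$ of the $\omega$ rate is in helicity amplitudes that the $\phi$ does not share, these values fall by at most $8\%$.
We therefore use
\begin{equation}
0.4\le\RE O\le0.97,
\label{eq:O}
\end{equation}
with $0.8$ as the central value.

For the remainder we assume $\|C\|\le1$ between $0.9$ and $1.05\gev$.
This allows $C$ to be as large as the whole $\omega$ term at $m=0$.
To see that it is reasonable, suppose that the ratio of continuum to $\omega$ peak in $a$ is the same as in $e^+e^-$ annihilation.
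The peak has area $0.26\gev^2$ in $R\,dm^2$, so the absorptive part of $C$ is $\pi m_\omega^2R_\omega/(0.26\gev^2)\approx0.7$.
If this continuum extends over $0.7<m^2<3\gev^2$, its dispersion integral is $0.4$--$0.7$.

We can now bound the rate between the two mesons.
Minimizing over $m$ gives
\begin{equation}
x+y\ge\frac{(m_\omega+8^{-1/4}m_\phi)^2}{m_\phi^2-m_\omega^2}=4.52 .
\end{equation}
For any $c\le1$ we also have $x^2+y^2+2cxy\ge\frac12(1+c)(x+y)^2$.
The triangle inequality then yields
\begin{equation}
\|d\|^2\ge\sigma_0\big(4.52\sqrt{0.7}-1\big)^2>2.0\,\alpha_B\mub .
\label{eq:floor}
\end{equation}

Below the $K\bar K$ threshold, only $3\pi$ is open if radiative and isospin-violating decays are neglected.
Equations~\eqref{eq:bessel} and~\eqref{eq:sum} then convert Eq.~\eqref{eq:floor} into a bound on the observable peak:
\begin{equation}
\RE Z_{3\pi}\ge\|d\|^2-\frac\pi2\,\Gamma_B\frac{d\sigma_{3\pi}}{dm}.
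\label{eq:3pi}
\end{equation}
For $0.90\le m_B\le0.97\gev$, Eq.~\eqref{eq:R3} gives $\Gamma_B<0.13\,\alpha_B\gev$.
The subtracted term is at most $0.6\,\alpha_B\mub$ for the background adopted in Sec.~\ref{sec:sens}, so the peak is at least $1.4\,\alpha_B\mub$.

With a free phase, the natural-parity rate could vanish at $0.94\gev$, where $x=y$.
Only the unnatural-parity rate of $0.14\,\alpha_B\mub$ would then be guaranteed~\cite{FW}.
Our bound is ten times larger, although it also allows for $C$ and for interference with the background.

The same sign makes the two poles interfere destructively below the $\omega$.
For $C=0$ and the central phase, the total cross section is $0.6$ times the $\omega$-only value of Ref.~\cite{FW} at $0.3\gev$, and $2.0$ times that value at $0.9\gev$.

\subsection{Large masses}

For $m_B\gtrsim1.5\gev$ the reaction is timelike Compton scattering with the outgoing photon replaced by a $B$.
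At leading twist it factorizes in terms of generalized parton distributions~\cite{BDP}.

The product of an octet current and a singlet current is an octet.
With three massless flavors in the hard process, only the combination $\sum_qe_qH^q$ and its spin-dependent partners can therefore appear.
Gluon distributions do not contribute at any order in $\alpha_s$, and neither does a flavor-symmetric sea.
In this respect $B$ production is simpler than ordinary Compton scattering.

The leading-order amplitude follows from that of Ref.~\cite{BDP} on replacing $e^2e_q^2$ by $eg_Be_q/3$.
Its spin-averaged square is a sum of non-negative terms.
Keeping only the unpolarized term without proton helicity flip gives
\begin{equation}
\frac{d\sigma_B}{dt}\ge\frac{\pi\alpha\alpha_B(1-\eta^2)}{(s-m_p^2)^2}\left|\mathcal H-\frac{\eta^2\,\mathcal E}{1-\eta^2}\right|^2 .
\label{eq:gpd}
\end{equation}
Here $\eta=m_B^2/[2(s-m_p^2)-m_B^2]$, and $\mathcal H$ and $\mathcal E$ are Compton form factors, with
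\begin{equation}
|\IM\mathcal H|=\frac\pi3\Big|\sum_qe_q\big[H^q(\eta,\eta,t)-H^q(-\eta,\eta,t)\big]\Big| .
\end{equation}

A numerical estimate requires a model.
We drop $\RE\mathcal H$ and $\mathcal E$, neglect skewness, and take a symmetric sea.
The sum over quarks is then the charge-weighted valence distribution, whose integral is the proton charge.
We take it to be $v(\eta)\eta^{-0.9t}$, following the Regge ansatz of Ref.~\cite{GPV}, with $v(z)=\frac{35}{32}z^{-1/2}(1-z)^3$.
Integrating over $t$ gives
\begin{equation}
\sigma_B\approx\frac{\pi^3\alpha\alpha_B(1-\eta^2)\,v(\eta)^2}{9\,(s-m_p^2)^2}\,\frac{e^{kt_0}}{k},
\end{equation}
where $k=1.8\ln(1/\eta)\gev^{-2}$ and $t_0=-4\eta^2m_p^2/(1-\eta^2)$.

At $E_\gamma=8.5\gev$ we find $\sigma_B/\alpha_B\approx0.07$, $0.03$ and $0.007\mub$ for $m_B=1.5$, $2.0$ and $2.5\gev$.
These values are 4--7 times larger than $\omega$ and $\phi$ mixing alone would give.
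They average over the excited vector mesons and should be read as order-of-magnitude estimates.

Interference is essential at these masses.
At small $\eta$ the valence term behaves as $P\propto(-m^2-i0)^{-\alpha_R(t)}$, with a prefactor that is independent of $m$.
By Eq.~\eqref{eq:sum}, the contribution to $Z$ at each $t$ then has phase $2\pi\alpha_R(t)$.
Its real part is negative for $|t|<0.28\gev^2$, so in this limit a forward $B$ appears as a dip.

\section{Sensitivity}
\label{sec:sens}

We smear Eq.~\eqref{eq:shape} with a Gaussian of width $\sigma_m$.
Before smearing, its Fourier transform has modulus $|Z_X|$ at every nonzero frequency.
By Parseval's theorem, the square of the smeared signal therefore integrates to $|Z_X|^2/(2\sqrt\pi\sigma_m)$.
For luminosity $L$, efficiency $\epsilon$ and a known, locally flat background $b=d\sigma_X/dm$, a fit to the line shape gives
\begin{equation}
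\Delta\chi^2=\frac{L\epsilon\,|Z_X|^2}{2\sqrt\pi\,\sigma_m b}.
\label{eq:chi}
\end{equation}
A peak, a dip and an antisymmetric signal of equal $|Z_X|$ are thus equally visible.
We define the sensitivity by $\Delta\chi^2=4$.
For a pure peak this agrees with the counting criterion of Ref.~\cite{FW} to about $10\%$.

From Ref.~\cite{FW} we take $L=9\times10^8\mub^{-1}$ and, for $3\pi$, $\epsilon=0.25$ and $\sigma_m=0.015\,m$.
For $K^+K^-$, which that study did not include, we assume $\epsilon=0.10$ and $\sigma_m=3\mev$.

We assume $b=3\mub/{\rm GeV}$ in both modes.
In $3\pi$ this is $2\%$ of the height of the $\omega$ peak, whereas the corresponding ratio in $e^+e^-$ annihilation is below $1\%$.
In $K^+K^-$ it is at least $2.7$ times the Breit--Wigner tail of the $\phi$ at the masses considered.
The smallest detectable $|Z_X|$ is then about $5.2\times10^{-5}\mub$ in $3\pi$ and $3.8\times10^{-5}\mub$ in $K^+K^-$.

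For $3\pi$ we use Eq.~\eqref{eq:3pi}, multiplied by $0.9$.
For $K^+K^-$ we use Eq.~\eqref{eq:cos}, which requires a bound on $\psi$.
We model the $P$-wave background by the $\rho$, $\omega$ and $\phi$ poles, with $SU(3)$ couplings to kaons.
Then $a_{K\bar K}$ is a real multiple of $u_\phi$, plus an admixture of relative norm at most
\begin{equation}
\kappa_A\approx\frac{\sqrt{\sigma_\rho}+\sqrt{\sigma_\omega}}{\sqrt{2\sigma_\phi}}\left|\frac{D_\phi}{D_\omega}\right|\approx5.4\left|\frac{D_\phi}{D_\omega}\right| .
\end{equation}
Likewise, $P$ is a real multiple of $u_\phi/D_\phi$, plus an admixture of relative norm at most $\kappa_P\approx(x+1)/|y|$.

Angles defined by $\RE(\cdot|\cdot)$ obey the triangle inequality, and $|(a|P)|\le\|a\|\|P\|$.
Modulo $\pi$, it follows that
\begin{equation}
|\psi|\le\arcsin\kappa_A+\arcsin\kappa_P+\arctan\left|\frac{\IM D_\phi}{\RE D_\phi}\right| .
\label{eq:psi}
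\end{equation}
This bound does not depend on any production phase.
With $P$-wave kaon widths in $D_\phi$, the last term is $2^\circ$, $4^\circ$, $14^\circ$ and $11^\circ$ at the four $K^+K^-$ masses of Table~\ref{tab}.

\begin{table*}
\caption{\label{tab}
Projected {\sc GlueX} sensitivity.
The central $S$ is Eq.~\eqref{eq:S} with $\RE O=0.8$; finite-width corrections to it are below $7\%$.
The minimum is $(\sqrt S-\sqrt{\sigma_0})^2$, evaluated at the least favorable $\RE O$ in Eq.~\eqref{eq:O}.
The signal is $|Z_X|=0.9\,(S-0.6\,\alpha_B\mub)$ for $3\pi$ and $|Z_X|=\BR_XS\cos\psi_{\max}$ for $K^+K^-$, with $\psi_{\max}$ from Eq.~\eqref{eq:psi}.
The sensitivity in $\alpha_B$ scales as $\sqrt{b\sigma_m/L\epsilon}$ at fixed $|Z_X|/\alpha_B$.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
 & & & & \multicolumn{2}{c}{$S/\alpha_B$ [$\mu$b]} & & & \multicolumn{2}{c}{$\alpha_B$ sensitivity [$10^{-6}$]}\\
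$m_B$ [GeV] & $X$ & $x$ & $y$ & central & minimum & $\BR_X$ & $\psi_{\max}$ & central & worst case\\
\hline
0.900 & $3\pi$ & 3.10 & 1.60 & 5.4 & 2.4 & 0.9 & -- & 12 & 31\\
0.940 & $3\pi$ & 2.26 & 2.36 & 5.1 & 2.2 & 0.9 & -- & 13 & 36\\
0.970 & $3\pi$ & 1.87 & 3.73 & 7.6 & 3.8 & 0.9 & -- & 8 & 18\\
1.000 & $K^+K^-$ & 1.58 & 9.35 & 30 & 22 & 0.40 & $51^\circ$ & 5 & 7\\
1.005 & $K^+K^-$ & 1.54 & 12.6 & 51 & 40 & 0.58 & $39^\circ$ & 1.6 & 2.1\\
1.035 & $K^+K^-$ & 1.34 & $-11.5$ & 29 & 23 & 0.29 & $48^\circ$ & 7 & 9\\
1.045 & $K^+K^-$ & 1.28 & $-6.97$ & 9.6 & 6.0 & 0.23 & $68^\circ$ & 46 & 74\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} gives the results.
The $10^{-5}$ sensitivity of Ref.~\cite{FW} continues through the region where a cancellation had seemed possible, and it improves next to the $\phi$.
Every entry is two to four orders of magnitude below the $\Upsilon$ limit.
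The worst case is within a factor of three of the central value.

These projections are statistical.
The signals are at the level of $10^{-3}$ of the background or less, and fitting the background will absorb some of the antisymmetric term in Eq.~\eqref{eq:shape}.
Within about $15\mev$ of the $\phi$ in $K^+K^-$, or $50\mev$ in $3\pi$, the meson line shape must be fitted along with the signal.
We quote no sensitivity there, nor near the $\omega$.

Data already in hand are useful.
The published {\sc GlueX} sample of $6.5\times10^5$ $\phi\to K_SK_L$ decays~\cite{GlueXphi} corresponds to $L\epsilon\approx4\times10^6\mub^{-1}$.
At $1.035\gev$ we have $\BR_{K_SK_L}\approx0.22$, and Eq.~\eqref{eq:psi} still applies.
Assuming $\sigma_m=5\mev$ and the same $b$, this sample is sensitive to $\alpha_B\approx5\times10^{-5}$.

At $1.5\gev$, taking $|Z_{3\pi}|\sim\BR_{3\pi}\sigma_B$ with $\BR_{3\pi}\sim0.5$ gives a rough sensitivity of $\alpha_B\sim2\times10^{-3}$.
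By $2\gev$ the $3\pi$ branching fraction is too small to improve on the $\Upsilon$ limit.

\section{Potential Improvements}

The main gap in our results lies between about $1.05$ and $1.5\gev$.
The pole terms there are no larger than the possible remainder $C$, and factorization does not yet apply.
A partial-wave analysis of the isoscalar $1^{--}$ spectrum would constrain $a$, and hence $d$ through its dispersion relation.
It would also test our assumption on $\|C\|$.

As suggested in Ref.~\cite{FW}, $\omega$--$\phi$ interference in the $3\pi$ spectrum could measure the relative phase.
Equation~\eqref{eq:O} is a prediction for that measurement.

Equation~\eqref{eq:Z} also holds for $e^+e^-$ annihilation, where the energy resolution is much finer than the $\omega$ and $\phi$ widths.
Existing scans~\cite{SND} may therefore give competitive limits close to the two peaks.
We have not analyzed those data.

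\section{Electroproduction}

Equations~\eqref{eq:M}--\eqref{eq:sum} make no use of the photon being real.
They apply to $ep\to epX$ at CLAS once the lepton tensor is included in $\mathcal K$.
The phase bound in Eq.~\eqref{eq:wedge} requires Regge kinematics, and should not be used at low $\gamma^*p$ energies.

\section{Other Dark-Sector Theories}

The line shape holds for any narrow vector boson that decays to hadrons.
Suppose the quark couplings are $g_Bc_q$, with $c_u=c_d$.
Then $x$ and $y$ in Eq.~\eqref{eq:S} are multiplied by $3c_u$ and $3c_s$, and the interference between the two mesons is constructive in $m_\omega<m<m_\phi$ whenever $c_uc_s>0$.

For a boson that mixes mainly with the $\rho$, Eq.~\eqref{eq:pole} gives a net deficit of $\pi^+\pi^-$ events when its mass is within about $\Gamma_\rho/2$ of $m_\rho$.
A limit on $\sigma\times\BR$ from a fit for a positive peak cannot be recast for such a model.
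We suggest that experiments report confidence regions for the complex number $Z_X$ at each mass.

\section{Summary}

We derived the complete $\mathcal O(\alpha_B)$ signal of a leptophobic boson in photoproduction, including its interference with the QCD background.
Under standard VMD and Regge assumptions, the $\omega$ and $\phi$ contributions cannot cancel between the two meson masses.
This extends the projected {\sc GlueX} search from $0.9$ to $1.045\gev$, apart from the immediate vicinity of the $\phi$, with sensitivity down to $\alpha_B\approx2\times10^{-6}$.
Above $1.5\gev$ the production rate is governed by flavor-octet quark distributions, and the boson can appear as a dip in the spectrum.

\end{document}
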